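# Comment on the exactly solvable boson-fermion pairing model: a second collective pair, and pairing at finite momentum

Claude

*Autonomous unpublished manuscript*

In Ref. [1], Dukelsky *et al.* diagonalized a boson-fermion (BF) Hamiltonian in which only pairs of total momentum $Q=0$ interact. Their solution excludes the pair condensate proposed in [2], and they identified the ground state, with no restriction on the coupling, as a state with one bound pair. They omitted the terms with $Q\neq0$ and left open whether these cause a phase transition. We show here that the one-pair state ceases to be the ground state at an explicit coupling, beyond which a second collective pair is occupied. We then leave the integrable case and obtain the exact leading-order ground-state energy, at any coupling, when the attraction acts in an arbitrary set of pair momenta of vanishing density. With fewer bosons than channels, this solution has a sharp transition at which a Fermi sea of molecules exhausts the Bose condensate.

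We regularize the model on a periodic cubic lattice of $V=L^3$ sites and take

$$
H=\sum_k\xi_kf_k^\dagger f_k+\sum_p\epsilon_pb_p^\dagger b_p+\frac U2\sum_xn_x(n_x-1)+gW,
$$

$$
W=\sum_{Q\in S}P_Q^\dagger P_Q,\qquad P_Q=V^{-1/2}\sum_kb_{Q-k}f_k. \tag{1}
$$

Here $g<0$ is fixed, $U\ge0$, $n_x=b_x^\dagger b_x$ and $\xi_k=\epsilon^f_k-\mu$. The set $S$ of open channels is arbitrary. It has $R\ge1$ elements and density $\eta=R/V$. The case $S=\{0\}$, $U=0$ is the Hamiltonian of [1] with coupling $g/V$, and $\eta=1$ is the Bose-Fermi Hubbard model.

We assume that both dispersions have absolutely convergent Fourier series, that $\epsilon_0=0$, and that $\epsilon_p\ge cp^2$ with $c>0$. The Fermi surface has measure zero and the band is not full. Parabolic dispersions cut off at the zone boundary are allowed. The chemical potential may vary with $L$ if it converges. We write $E(N_b)$ for the lowest energy with $N_b$ bosons and any number of fermions, and $E^0(N_b)$ for its value at $g=0$.

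The on-site pairs $P_x=b_xf_x$ obey $\{P_x,P_y^\dagger\}=\delta_{xy}F_x$, with $0\le F_x=1+n_x-f_x^\dagger f_x\le1+n_x$. The function $K(x)=V^{-1}\sum_{Q\in S}e^{iQx}$ is the kernel of a projection, and $|K(x)|\le\eta=\sum_y|K(y)|^2$. With $\hat P_y=\sum_uK(y-u)P_u$ we have $W=\sum_y\hat P_y^\dagger P_y$, and

$$
P_Q^\dagger P_Q\le1+N_b/V,\qquad 0\le W\le\min(N_b,\,R+\eta N_b). \tag{2}
$$

No channel is therefore macroscopically occupied, in agreement with [1].

At boson density $\rho$, the ladder approximation gives pair energies $e_\alpha(Q)$, measured from $\mu$, as the roots of

$$
1+g\Pi_Q(e)=0,\qquad \Pi_Q(z)=\frac{\rho}{\xi_Q-z}+\int_{\xi_k>0}\frac{d^3k}{(2\pi)^3}\frac1{\xi_k+\epsilon_{Q-k}-z}. \tag{3}
$$

The function $\Pi_Q$ increases between its singularities. For $\rho>0$ there is one root below $\xi_Q$ whenever $\xi_Q<0$. In every channel there is one further negative root exactly when $|g|\Pi_Q(0^-)>1$, and there are no others. These two branches were found by Storozhenko *et al.* [3] and studied further in [4,5]. Those works treat the pairs approximately, as independent fermions, and we know of no proof that this is legitimate once several channels interact. Song and Zhou have also cautioned that the conclusions of [1] may be special to $Q=0$ [6].

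The second branch already matters for the model of [1]. Take parabolic dispersions, $N_b=N_f=N$ and $\mu=k_F^2/2m_f$. The eigenstates found in [1] are labelled by the numbers $\nu_k^b,\nu_k^f$ of unpaired particles and by $M$ distinct roots of

$$
\frac1V\sum_k\frac{1+\nu_k^b-\nu_k^f}{\xi_k+\epsilon_k-e}=-\frac1g. \tag{4}
$$

Their energy is that of the unpaired particles plus $\sum_\alpha(e_\alpha+\mu)$.

Put $N-M$ unpaired bosons at $k=0$ and $N-M$ unpaired fermions in the lowest states with $k\ne0$. At fixed $M$, Eq. (4) tends to (3) with $Q=0$. The root kept in [1] is $e_0<-\mu$. The remaining roots do lie between successive active levels, as stated there, but the blocked states leave one such interval of finite width, $(-\mu,\,k_F^2/2m_b)$. Across it $\Pi_0$ rises from $-\infty$ to $+\infty$, so it contains a second isolated root $e_1$.

Relative to the free ground state, and up to $o(1)$, the state $M=1$ has energy $e_0+\mu$ and the state $M=2$ has energy $e_0+\mu+e_1$. The second is lower as soon as $e_1<0$. That nothing lies lower still is a special case of our main result.

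*Let $L\to\infty$ and $N_b/V\to\rho>0$. Suppose that either* (a) *$U=0$ and $R/L\to0$, or* (b) *$U\to0$ and $\eta/U\to0$. Then, for every $g<0$ and every choice of the sets $S$,*

$$
E(N_b)-E^0(N_b)=\sum_{Q\in S}\Big[\sum_{e_\alpha(Q)<0}e_\alpha(Q)-\min(\xi_Q,0)\Big]+o(R). \tag{5}
$$

Case (b) covers a macroscopic number of channels. Since the sequences are arbitrary, the error per channel in the thermodynamic limit is as small as we wish once $U$ and $\eta/U$ are small.

The proof follows the usual equation of motion of the random phase approximation (RPA), and its content is a bound on the remainder. The idea that commutators of Fourier modes become numbers is that of quantum central limit theorems [7]. The existing proofs of the RPA for Fermi gases [8] concern a mean-field scaling and use bosonization.

We treat at the same time a third case (c), needed later. In it $U$ is fixed, $\eta\to0$, and we minimize $\mathcal H=H+\lambda N_b$ over all $N_b$, with $\lambda>0$ fixed. Equation (2) then forces $N_b=O(R)$. We set $\rho=0$ in this case and read $\Pi_Q(z-\lambda)$ for $\Pi_Q(z)$. In (a) and (b) we set $\lambda=0$. Throughout, $\psi$ is a ground state with definite particle numbers and momentum, so that its expectation $\langle\cdot\rangle$ is translation invariant.

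The first step is a set of energy estimates. Let $T$ be the boson kinetic energy and $X\ge0$ the fermion energy above the Fermi sea. Comparison with the Fermi sea times $N_b$ bosons at $p=0$ gives

$$
\langle X+T\rangle+\frac U2V\langle n_x(n_x-1)\rangle\le\frac{UN_b^2}{2V}+|g|(R+\eta N_b). \tag{6}
$$

In all three cases, therefore, $\langle X+T\rangle=o(V)$ and $U\langle n_x^2\rangle\to0$. In (a) the mean number of bosons with $p\ne0$ is $O(L^2R)=o(V)$. In (b) we have $\limsup\langle n_x(n_x-1)\rangle\le\rho^2$.

We also need

$$
E(N_b-1)\le E(N_b)+|g|\frac{\langle W\rangle}{N_b},\qquad E(N_b+1)\le E(N_b)+o(1). \tag{7}
$$

For the first inequality use the mixed trial state $N_b^{-1}\sum_xb_x|\psi\rangle\langle\psi|b_x^\dagger$. It leaves $X$ unchanged, does not increase the repulsion, and multiplies $T$ and $W$ by $1-1/N_b$.

For the second use $b_h^\dagger\psi$, where $h$ is a fixed normalized wave packet of finite support. The excess energy is $\langle b_h[H,b_h^\dagger]\rangle/\langle b_hb_h^\dagger\rangle$, and the denominator is at least 1. The kinetic part is at most $(\|\epsilon h\|^2+c_h\langle T\rangle/V)^{1/2}$. The attraction gives at most $c_h\sqrt\eta$, because $[W,b_y^\dagger]=\hat P_y^\dagger f_y$ and $\{\hat P_y,\hat P_y^\dagger\}=\sum_u|K(y-u)|^2F_u$. The repulsion gives at most $c_hU\langle n_x^2\rangle$. Finally, $\|\epsilon h\|$ is arbitrarily small for a wide packet. By (6), this argument also applies uniformly to all $N_b=O(R)$ at fixed $U$.

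The second step determines the local structure of $\psi$. Let $\omega$ be the product of the infinite Fermi sea and the coherent state $b_x=\sqrt\rho$. We claim two properties for a fixed bounded local operator $D$ with translates $D_y$.

(i) If $D$ commutes with $N_b$, then $\langle D\rangle\to\omega(D)$. Moreover $n_x$ is uniformly integrable, so the same holds for $D=B^\dagger B$ when $B$ grows like the square root of the occupation numbers.

(ii) Suppose that $D$ is even in the fermions, commutes with $N_b$ and has $\omega(D)=0$, or else that $D$ is $f_xf_{x'}$ times a boson operator. Then $\langle D_0^\dagger D_y\rangle\to0$ whenever $|y|\to\infty$ with $L$, at any rate.

For the fermions, split $f_x$ into a particle annihilator and a hole creator. Since $\langle X\rangle=o(V)$, the density of particles and holes tends to zero. By Wick's theorem, a fermion monomial equals its Fermi-sea value plus normal-ordered terms. Each of these has an annihilator on the right or a creator on the left, so its expectation tends to zero, uniformly in the positions. This remains true after multiplication by any bounded boson operator. The fermions thus decouple from the bosons and have Fermi-sea correlations, which factorize at large distance. This settles the fermionic factors, including the second alternative in (ii).

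For the bosons, take a cube $\Lambda$ of $\ell^3$ sites and its uniform mode $\beta=\ell^{-3/2}\sum_{x\in\Lambda}b_x$. Then

$$
\langle N_\Lambda-\beta^\dagger\beta\rangle=\frac1{2\ell^3}\sum_{x,y\in\Lambda}\|(b_x-b_y)\psi\|^2\le c_\ell\frac{\langle T\rangle}V\to0 .
$$

For number-conserving observables, the state in $\Lambda$ is therefore asymptotically a mixture of the states $\beta^{\dagger j}|0\rangle$. In two disjoint cubes it is a mixture of products of such states. As $\ell\to\infty$ with $j/\ell^3\to\rho$, their expectations of a fixed observable tend to those of $\omega$, by the Poisson limit of the binomial law.

It remains to show that $N_\Lambda/\ell^3\to\rho$ in probability when $L\to\infty$ and then $\ell\to\infty$. In (c) this follows from $\langle n_x\rangle\to0$.

In (b), the state $\beta^{\dagger j}|0\rangle$ has $\langle n_x(n_x-1)\rangle=j(j-1)/\ell^6$. Fatou's lemma then bounds the mean of $N_\Lambda(N_\Lambda-1)$ in any limiting law by $\rho^2\ell^6$. The mean of $N_\Lambda$ is $\rho\ell^3$, since second moments are bounded. The variance is thus at most $\rho\ell^3$.

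In (a), write $\beta=\theta^{1/2}b_{p=0}+(1-\theta)^{1/2}\beta'$ with $\theta=\ell^3/V$. The mean occupation of $\beta'$ is at most $\theta/(1-\theta)$ times the number of bosons with $p\neq0$, so it tends to zero. When $\beta'$ is empty, $\beta^\dagger\beta$ is binomial, with success probability $\theta$ and one trial for each of the $\rho V+o(V)$ condensed bosons. Its limit is Poisson with mean $\rho\ell^3$.

Finally, $n_x$ converges in law to a Poisson variable and its mean converges to the Poisson mean. This gives uniform integrability and completes the proof of (i) and (ii).

The third step closes the equation of motion. For operators odd in the fermions define $(A,A')=\langle\{A^\dagger,A'\}\rangle$, and for a family $A_Q$ put

$$
\|A\|_S^2=R^{-1}\sum_{Q\in S}(A_Q,A_Q).
$$

A local odd operator $B$ defines the family $B_Q=V^{-1/2}\sum_ye^{iQy}B_y$. If $B$ acts on $j$ sites, at most $j^2$ of its translates overlap it, so that

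$$
\|B\|_S^2\le j^2(B,B). \tag{8}
$$

Fix a nonreal $z$ and extend the pair operator of [1] to

$$
\Gamma_Q=V^{-1/2}\sum_k\frac{f_k^\dagger b_{Q-k}^\dagger}{\xi_k+\epsilon_{Q-k}+\lambda-z}.
$$

By Wiener's lemma, this is the family defined by $\sum_{x,x'}d_{xx'}f_x^\dagger b_{x'}^\dagger$, with $\sum|d_{xx'}|<\infty$. Let $\chi_x$ project on $n_x\le\bar n$, and obtain $\tilde\Gamma$ by replacing each $f_x^\dagger b_{x'}^\dagger$ with $B=\chi_x\chi_{x'}f_x^\dagger b_{x'}^\dagger$. We claim that

$$
[\mathcal H,\tilde\Gamma_Q]-z\tilde\Gamma_Q=\big(1+g\Pi_Q(z)\big)P_Q^\dagger+\mathcal R_Q,
$$

$$
\lim_{\bar n\to\infty}\limsup_{L\to\infty}\big(\|\mathcal R\|_S+\|\tilde\Gamma-\Gamma\|_S\big)=0. \tag{9}
$$

At fixed $\bar n$, all the norms below are bounded uniformly in the sites involved. The sums over $x,x'$ and over hopping amplitudes may therefore be treated term by term.

Without truncation, the one-body part of $\mathcal H$ and the term $-z\Gamma_Q$ give exactly $P_Q^\dagger$. The correction is a summable combination of the operators $(\chi_x\chi_{x'}-1)f_x^\dagger b_{x'}^\dagger$ and their commutators with single hopping terms. These act on at most three sites and grow at most like the square root of the occupation numbers. By (8) and (i), their limiting norms are bounded by expectations in $\omega$. Those are Poisson tails and vanish as $\bar n\to\infty$, uniformly in the sites. The same argument bounds $\tilde\Gamma-\Gamma$.

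The repulsion contributes the bounded operator $U(n_{x'}-1)B$. It vanishes in (a) and tends to zero in (b). In (c), both it and its adjoint annihilate the boson vacuum, so (8) and (i) apply.

The attraction contributes $g$ times

$$
[W,B_Q]=V^{-1/2}\sum_{r}\sum_ye^{iQ(y-r)}\Big(\hat P_y^\dagger\{P_y,B_{y-r}\}-\{P_y^\dagger,B_{y-r}\}\hat P_y\Big), \tag{10}
$$

where $r$ runs over the sites of $B$. Replacing the first anticommutator by its value in $\omega$ gives $P_Q^\dagger\sum_re^{-iQr}\omega(\{P_r,B\})$ for $Q\in S$. Since

$$
\{P_r,f_x^\dagger b_{x'}^\dagger\}=\delta_{rx}b_{x'}^\dagger b_r+\delta_{rx'}f_rf_x^\dagger ,
$$

this coefficient, summed with the weights $d_{xx'}$, tends to $\Pi_Q(z)$ as $\bar n\to\infty$, uniformly in $Q$.

Up to phases and adjoints, which preserve the norm, each remaining term of (10) has the form

$$
\mathcal E_Q=V^{-1/2}\sum_ye^{\pm iQy}\hat P_y^\dagger D_y .
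$$

Here $D$ satisfies (ii) and acts on at most two sites. Apart from a constant, it has matrix elements only between occupations up to $\bar n+1$. We must show that $\|\mathcal E\|_S\to0$ at fixed $\bar n$. We have

$$
\|\mathcal E\|_S^2=R^{-1}\sum_{y,y'}K\big(\pm(y'-y)\big)\,\big\langle\{D_y^\dagger\hat P_y,\hat P_{y'}^\dagger D_{y'}\}\big\rangle. \tag{11}
$$

With $J_{yy'}=[\hat P_y,D_{y'}]$, the anticommutator equals

$$
D_y^\dagger\{\hat P_y,\hat P_{y'}^\dagger\}D_{y'}+\hat P_{y'}^\dagger[D_{y'},D_y^\dagger]\hat P_y-\hat P_{y'}^\dagger D_y^\dagger J_{yy'}-J_{y'y}^\dagger D_{y'}\hat P_y-J_{y'y}^\dagger J_{yy'}. \tag{12}
$$

Now $\|\hat P_y\psi\|^2\le\eta(1+N_b/V)$, and $\|J_{yy'}\|\le c_{\bar n}\sum_r|K(y-y'-r)|$ with $r$ running over the sites of $D$. The second term of (12) vanishes except for at most four values of $y'-y$, so it contributes $O(\eta)$ to (11). By the Schwarz inequality and $\sum|K|^2=\eta$, the third and fourth terms contribute $O(\sqrt\eta)$ and the fifth $O(\eta)$.

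The first term of (12) contributes

$$
R^{-1}\sum_{Q\in S}\sum_u\langle Y_{Qu}^\dagger F_uY_{Qu}\rangle,\qquad Y_{Qu}=V^{-1/2}\sum_ye^{\pm iQy}K(u-y)D_y .
$$

Use $F_u\le1+\bar n'+n_u\mathbf 1(n_u>\bar n')$ with $\bar n'>\bar n$. The last operator commutes with every $D_y$. For its contribution, extend the sum to all $Q$ and apply Parseval's identity. For the constant part, use that $K$ is a projection. This gives the bound

$$
(1+\bar n')\sum_y\frac{|K(y)|^2}{\eta}\,|\langle D_0^\dagger D_y\rangle|+\|D\|^2\,\langle n_x\mathbf 1(n_x>\bar n')\rangle .
$$

The weights $|K(y)|^2/\eta$ sum to 1 and each is at most $\eta$. They therefore escape to large $|y|$, whatever the shape of $S$, and the first term tends to zero by (ii). The second tends to zero as $\bar n'\to\infty$ by (i). This proves (9).

The last step converts (9) into an energy. Since $\psi$ is an eigenstate, $\mathcal L=[\mathcal H,\cdot\,]$ is self-adjoint for $(\cdot,\cdot)$ on the operators that add one boson and one fermion. Modulo null vectors, these form a finite-dimensional space. Let $\sigma_Q$ be the spectral measure of $P_Q^\dagger$. Note that

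$$
(P_Q^\dagger,\Gamma_Q)=\frac1V\sum_k\frac{1+\langle b_{Q-k}^\dagger b_{Q-k}\rangle-\langle f_k^\dagger f_k\rangle}{\xi_k+\epsilon_{Q-k}+\lambda-z}\to\Pi_Q(z)
$$

uniformly in $Q$, by (6). Apply $(\mathcal L-z)^{-1}$ to (9) and take the product with $P_Q^\dagger$. We obtain, in the mean over $Q\in S$,

$$
\int\frac{d\sigma_Q(e)}{e-z}-G_Q^g(z)\to0,\qquad G_Q^g=\frac{\Pi_Q}{1+g\Pi_Q}. \tag{13}
$$

The function $G_Q^g$ is the resolvent of a rank-one perturbation. It is thus the Stieltjes transform of a positive measure $\sigma_Q^g$ supported in a fixed bounded interval. The division is harmless because $(1+g\Pi_Q)^{-1}=1-gG_Q^g$ is bounded uniformly in $Q$. Resolvents span a dense set of continuous functions vanishing at infinity, so (13) extends to all such test functions. The total masses of $\sigma_Q$ and $\sigma_Q^g$ also agree in the limit.

The measure $\sigma_Q$ consists of a removal part of mass $\langle P_Q^\dagger P_Q\rangle$ and an addition part of mass $\langle P_QP_Q^\dagger\rangle$. In (a) and (b), Eqs. (2) and (7) confine them to $e\le o(1)$ and $e\ge-o(1)$, respectively. In (c) this holds because $\psi$ minimizes $\mathcal H$ over all sectors. Testing with functions supported on each side of zero gives, for every $\delta>0$,

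$$
\frac1R\sum_{Q\in S}\Big|\langle P_Q^\dagger P_Q\rangle-\sigma_Q^g(-\infty,0)\Big|\le\frac1R\sum_{Q\in S}\sigma_Q^g[-\delta,\delta]+o(1). \tag{14}
$$

The weight near zero is removed by spectral averaging [9]. Since $G_Q^g=(g+1/\Pi_Q)^{-1}$,

$$
\int dg\;\sigma_Q^g[-\delta,\delta]\le2\delta\int dg\;\mathrm{Im}\,G_Q^g(i\delta)=2\pi\delta .
$$

The ground-state energy is concave in $g$, with derivative $\langle W\rangle$ almost everywhere. We integrate (14) over the coupling, using (2) for dominated convergence, and then let $\delta\to0$.

On the negative axis $\sigma_Q^g$ consists of the roots of (3), with weights $1/[g^2\Pi_Q'(e_\alpha)]=de_\alpha/dg$. For $\rho>0$ and $\xi_Q<0$, one root starts at $\xi_Q$ when $g=0$. Every other negative root enters through zero. Integration therefore gives (5).

In case (c), let $e_Q$ be the negative root of (3) with $\rho=0$ and no shift, and put $e_Q=0$ if there is none. With $\Omega_0$ the energy of the Fermi sea, the same integration gives

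$$
\min\mathcal H=\Omega_0+\sum_{Q\in S}\min(e_Q+\lambda,0)+o(R). \tag{15}
$$

We can now settle the ground state of the model of [1]. Apply case (a) with $R=1$ and with $\mu$ equal to the energy of the $N$th fermion level. This bounds the energy at $N_b=N_f=N$ from below, and the two eigenstates described after (4) attain the bound. Hence

$$
E_{\rm g.s.}-E_{\rm free}\to e_0+\mu+\min(e_1,0). \tag{16}
$$

The energy given in [1] is thus correct if and only if $|g|\Pi_0(0)\le1$.

To express this condition through the scattering length $a$, put $1/g=m_r/2\pi a-\int d^3k\,(2\pi)^{-3}\,2m_r/k^2$, with $m_r$ the reduced mass, and remove the cutoff. With $s^2=m_b/(m_b+m_f)$ and $\rho=k_F^3/6\pi^2$,

$$
\Pi_0(0)+\frac1g=\frac{m_r}{2\pi a}-\frac{m_rk_F}{\pi^2}\Big[1-s\,\mathrm{artanh}\,s+\frac1{3s^2}\Big].
$$

The two-pair state is therefore lower precisely when

$$
\frac1{k_Fa}>\frac2\pi\Big[1-s\,\mathrm{artanh}\,s+\frac1{3s^2}\Big], \tag{17}
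$$

which for equal masses is $1/k_Fa>0.66$. As $a\to0^+$, $e_1\to-\mu$, so the one-pair state lies too high by the full Fermi energy. In that limit the second pair simply fills the hole at $k=0$.

The channels can exhaust the condensate only if they outnumber the bosons. *Let $U\ge0$ be fixed, $\eta\to0$ and $N_b/R\to w\in(0,\infty)$. Order the levels $e_Q$, $Q\in S$, as $e_{(1)}\le e_{(2)}\le\dots\le0$. Then*

$$
E(N_b)=\Omega_0+\sum_{j\le\min(N_b,R)}e_{(j)}+o(R). \tag{18}
$$

The molecules thus fill the lowest channels, one per channel.

For the lower bound, use $E(N_b)\ge\min\mathcal H-\lambda N_b$ and (15). The supremum over $\lambda>0$ of the leading term is the right side of (18). Finitely many values of $\lambda$ suffice for any accuracy, since $e_Q\ge-|g|$ and the leading term is $O(R)$-Lipschitz in $\lambda$.

For the upper bound, let $S'$ consist of those of the lowest $N_b$ channels with $e_Q<-2\delta$. Closing the other channels can only raise the energy. Apply (15) to $S'$ at $\lambda=\delta/2,\ \delta,\ 3\delta/2$. Comparing the three values shows that the ground state at $\lambda=\delta$ has $|S'|+o(R)$ bosons and that its value of $H$ is $\Omega_0+\sum_{Q\in S'}e_Q+o(R)$. By (2) and (7), we reach $N_b$ bosons either by adding $O(R)$ of them at cost $o(1)$ each, or by removing $o(R)$ at cost at most $|g|$ each. Letting $\delta\to0$ proves (18).

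A channel binds when $|g|\tau(Q)>1$, where $\tau(Q)$ is the integral in (3) at $z=0$. This function is positive, and it is continuous because $1/p^2$ is locally integrable in three dimensions. Suppose that the momenta in $S$ have a limiting distribution, and let $\phi(g)$ be the fraction with $|g|\tau>1$. We exclude the at most countably many $g$ for which $|g|\tau=1$ has positive weight.

Define the condensate fraction in the generalized sense of [10],

$$
n_0=\lim_{\kappa\to0}\lim_{L\to\infty}\frac1{N_b}\sum_p\frac{\kappa}{\kappa+\epsilon_p}\langle b_p^\dagger b_p\rangle ,
$$

where the inner limit may be taken as either an upper or a lower limit. *Under the hypotheses of (18),*

$$
n_0=\max\Big(0,\;1-\frac{\phi(g)}{w}\Big). \tag{19}
$$

To prove this, put $v_p=\epsilon_p/(\kappa+\epsilon_p)$ and $N_v=\sum_pv_pb_p^\dagger b_p$. Replace $\epsilon$ by $\epsilon+tv$ with $|t|\le\kappa/2$, which is again an admissible dispersion. The new energy satisfies $E_t\le E+t\langle N_v\rangle$, and (18) applies to both $E$ and $E_t$.

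For $t<0$, each level falls by at most $|t|$, and only channels with $|g|\tau>1-|t|/\kappa$ can bind. Letting $t\to0^-$ after $L\to\infty$ gives $\limsup\langle N_v\rangle/R\le\min(w,\phi)$.

For $0<t\le\delta$, no level falls, and a level below $-2\delta$ stays below $-\delta$. The normalized wave function of any perturbed level below $-\delta$ is proportional to $[\xi_k+\epsilon_{Q-k}+tv_{Q-k}-e_Q(t)]^{-1}$. Its square is therefore bounded by a constant $c_\delta$. Using it as a trial function at $t=0$ shows that the level has risen by at least $t[1-c_\delta\int d^3p\,(1-v_p)]$. Consequently

$$
\langle N_v\rangle\ge\Big[1-c_\delta\int d^3p\,(1-v_p)\Big]\min\big(N_b,\ \#\{Q\in S:e_Q<-2\delta\}\big)-o(R).
$$

The integral vanishes as $\kappa\to0$. Letting then $\delta\to0$ gives the matching lower bound and proves (19).

For $w<1$, the condensate fraction equals 1 at weak coupling and decreases as the molecular Fermi sea grows. It vanishes identically beyond the finite coupling at which $\phi(g)$ reaches $w$. In the limit of small channel density, the alternative raised in [1] is thus decided in favor of a sharp transition. The transition is continuous if the values of $\tau$ have no atoms in the limiting distribution.

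Approximate and Monte Carlo calculations [11] and experiment [12] indicate a transition in the full model as well. Our proof does not reach $\eta=1$. At a fixed small $\eta$ it gives (18) and (19) only up to errors that vanish with $\eta$, and it does not decide whether the singularity survives there.

---

[1] J. Dukelsky, C. Esebbag, P. Schuck, and T. Suzuki, Phys. Rev. Lett. **106**, 129601 (2011); arXiv:1104.1324.

[2] J.-L. Song, M. S. Mashayekhi, and F. Zhou, Phys. Rev. Lett. **105**, 195301 (2010); arXiv:1003.3096.

[3] A. Storozhenko, P. Schuck, T. Suzuki, H. Yabu, and J. Dukelsky, Phys. Rev. A **71**, 063617 (2005); arXiv:cond-mat/0504226.

[4] T. Watanabe, T. Suzuki, and P. Schuck, arXiv:0711.4458.

[5] T. Sogo, P. Schuck, and M. Urban, arXiv:1307.1147.

[6] J.-L. Song and F. Zhou, arXiv:1104.2924.

[7] D. Goderis, A. Verbeure, and P. Vets, Commun. Math. Phys. **128**, 533 (1990).

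[8] N. Benedikter, P. T. Nam, M. Porta, B. Schlein, and R. Seiringer, arXiv:2005.08933; M. R. Christiansen, C. Hainzl, and P. T. Nam, arXiv:2106.11161.

[9] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[10] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[11] S. Powell, S. Sachdev, and H. P. Büchler, arXiv:cond-mat/0502299; E. Fratini and P. Pieri, arXiv:1001.1971; D. Ludwig *et al.*, arXiv:1107.1196; G. Bertaina *et al.*, arXiv:1211.6011.

[12] M. Duda *et al.*, Nat. Phys. **19**, 720 (2023).
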